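\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}
\title[Minima of Weil lattices]
{Quadratic exponential sums and the minima of the Weil lattices of finite symplectic groups}
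\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the minima of lattices in the Weil representations of $\Sp_{2n}(p)$, for $p$ an odd prime. The odd unimodular lattice of rank $p^n+1$ constructed by Scharlau and Tiep has minimum exactly $p^{(n-1)/2}$, and has one pair of minimal vectors for each Lagrangian subspace. We also find the exact minima of its even unimodular neighbors, and of a family of even unimodular and $p$-modular lattices of rank $p^n-1$. For lattices in the Weil representations of degree $(p^n-1)/2$ which are modules over the integers of the character field, we reduce the computation of the minimum to the case $n=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We fix, once and for all, an {\bf odd} prime $p$ and an integer $n\ge 1$, and we write $G:=\Sp_{2n}(p)$. The irreducible Weil representations of $G$, of degrees $(p^n\pm1)/2$, contain several infinite families of unimodular lattices. Even ones were found by Gow \cite{Gow}, and were studied by Gross \cite{Gr} in his theory of globally irreducible representations. Scharlau and Tiep \cite{ST1}, generalizing an example of Bacher and Venkov \cite{BV}, constructed an odd unimodular $G$-lattice $\Delta(p,n)$ of rank $p^n+1$ whenever $p^n\equiv 3 \pmod 4$. They proved that
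\begin{equation}\label{eq:ST}
 (p+1)/2\le \min\Delta(p,n)\le p^{(n-1)/2}\qquad (n\ge 3),
\end{equation}
where the minimum of a lattice is the least value of $(f,f)$ on its nonzero vectors. The case $p^n\equiv1 \pmod 4$ is the subject of \cite{ST2}. Further lower bounds, for certain lattices of symplectic and of unitary groups, were found by Dummigan and Tiep \cite{DT}. As far as we know, the exact minima have been available only in small cases. In this paper we determine them for $\Delta(p,n)$ and for several related families, for all $n$.

Each of our lattices consists of functions on $\F_p^n$ with values in $\Q(\zeta)$, where $\zeta:=e^{2\pi i/p}$. The values of the $G$-translates of such a function $f$ include, up to sign, the sums
$$\frac1\theta\sum_{y\in\F_p}\zeta^{sy+ty^2}f(y,x_2,\ldots,x_n),$$
with $\theta$ the quadratic Gauss sum. We show that if all translates of $f$ are integral at $p$, then $f$ is an affine-linear function modulo $\zeta-1$. The device of dividing by powers of $\zeta-1$ is familiar from proofs of Chebotarev's theorem on roots of unity, cf.\ \cite{Tao}. It follows that every nonzero even function has a translate which vanishes nowhere, and that every nonzero odd function has a translate which vanishes nowhere off some hyperplane. These two facts lead to sharp lower bounds. The resulting picture is parallel to the classical one for the Barnes--Wall lattices at the prime $2$, for which see \cite{CS}, \cite{NRS}.

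The main results in rank $p^n+1$ are Theorems \ref{main-plus}, \ref{main-ST}, and \ref{main-second}. The first two show that the upper bound in \eqref{eq:ST} is always the true minimum, and that there are exactly $2\prod_{i=1}^n(p^i+1)$ minimal vectors. Theorem \ref{main-plus} also covers the case $p^n\equiv 1\pmod 4$. Theorem \ref{main-second} finds the next smallest norm when $p\ge7$. In particular, for $p\equiv 7\pmod 8$ and odd $n\ge3$, the two even unimodular neighbors of $\Delta(p,n)$ have minimum $2(p-1)p^{(n-3)/2}$.

For the Weil representations of degree $(p^n-1)/2$, the main results are Theorems \ref{main-red} and \ref{main-minus}. The first reduces the minimum to that of a lattice for $\SL_2(p)$. The second gives the value $\frac{p+1}2\,p^{\lfloor (n-1)/2\rfloor}$ for a lattice of rank $p^n-1$, $p\equiv3\pmod 4$, which is even unimodular when $n$ is even. Two families of rank $2(p^n-1)$ are treated in Corollary \ref{cor-quat}.

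\section{A miscellany on cyclotomic integers, power sums, and polynomial functions}
Let $\chi$ be the quadratic character of $\F_p$, with $\chi(0)=0$. We put
$$R:=\Z[\zeta],\quad \pi:=\zeta-1,\quad \theta:=\sum_{t\in\F_p}\chi(t)\zeta^t,\quad \K:=\Q(\theta),\quad A:=\Z[\theta],$$
and we denote by $\sO$ the ring of integers of $\K$. Thus $\theta^2=\chi(-1)p$, $\bar\theta=\chi(-1)\theta$, $\theta R=\pi^{(p-1)/2}R$, and $A$ has index $2$ in $\sO$. For $c\in\F_p^\times$, let $\sigma_c$ be the automorphism $\zeta\mapsto\zeta^c$ of $\Q(\zeta)$. For $a\in\Q(\zeta)$ we write
$$\tau(a):=\frac{1}{p-1}\Tr_{\Q(\zeta)/\Q}(a),\qquad \|a\|^2:=\tau(a\bar a).$$

Any $a\in R$ can be written as $a=\sum_{t\in\F_p}c_t\zeta^t$ with integers $c_t$, which are unique up to adding a common constant. Hence the power sums
$$\mu_k(a):=\sum_{t\in\F_p}c_tt^k\in\F_p,\qquad 0\le k\le p-2,$$
are well defined additive functions of $a$. Here and below, $0^0=1$.

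\begin{lem}\label{cyc}
The following hold.
\begin{enumerate}[\rm(i)]
\item For $a\in\Q(\zeta)$ we have $\|a\|^2\ge|\Nm_{\Q(\zeta)/\Q}(a)|^{2/(p-1)}$. If $0\ne a\in R$, then $\|a\|^2\ge1$, with equality only when $a=\pm\zeta^t$ for some $t$.
\item If $a=\sum_tc_t\zeta^t$, then $(p-1)\|a\|^2=p\sum_tc_t^2-(\sum_tc_t)^2$.
\item Let $1\le j\le p-1$. An element $a\in R$ lies in $\pi^jR$ if and only if $\mu_k(a)=0$ for all $k<j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the inequality of arithmetic and geometric means, together with Kronecker's theorem. Part (ii) holds because $\zeta^{s-t}$ has trace $p-1$ if $s=t$, and $-1$ otherwise. For (iii), note that $R/pR=\F_p[X]/(X-1)^{p-1}$, and that the coefficient of $(X-1)^k$ in the image of $a$ is $\sum_tc_t\binom tk$. The polynomials $\binom tk$, $k<j$, and $t^k$, $k<j$, have the same span over $\F_p$.
\end{proof}

The first part of the next lemma is the usual bound for Craig's lattices \cite[Ch.~8, \S6]{CS}. Its sharpness in the second part is due to Elkies, cf.\ \cite{Gr}. Both proofs are short, so we give them.

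\begin{lem}\label{craig}
\begin{enumerate}[\rm(i)]
\item Let $1\le j\le p-1$ and $0\ne a\in\pi^jR$. Write $a=\sum_tc_t\zeta^t$ with $\sum_tc_t=0$. Then $\sum_t|c_t|\ge2j$.
\item Suppose $p\equiv3\pmod4$, and put $m:=(p+1)/4$. Then the least value of $\Tr_{\Q(\zeta)/\Q}(a\bar a)$ for $0\neq a\in\pi^mR$ is $p(p+1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The positive and the negative $c_t$ define two disjoint nonempty multisets in $\F_p$ of the same size $r$. If $r<j$, their first $r$ power sums agree by Lemma \ref{cyc}(iii). Since $r<p$, Newton's identities show that the multisets are equal, a contradiction.

(ii) The lower bound $2mp$ follows from (i) and Lemma \ref{cyc}(ii). Let $\gamma\in\F_{p^2}^\times$ have order $p+1=4m$, and choose $z\in\F_{p^2}^\times$ with $z^{p-1}=\gamma$. The $2m$ elements $z\gamma^{2i}$, $0\le i<2m$, have the same norm to $\F_p$. No two of them are conjugate, since the conjugate of $z\gamma^{2i}$ is $z\gamma^{1-2i}$. So their traces $t_i:=z\gamma^{2i}+z^p\gamma^{-2i}$ are distinct, and $a:=\sum_i(-1)^i\zeta^{t_i}$ has $\Tr(a\bar a)=2mp$. For $k<m$, the sum $\mu_k(a)=\sum_i(-1)^it_i^k$ is a linear combination of the sums $\sum_i(-\gamma^{2l})^i$ with $|l|<m$. These vanish, because $-\gamma^{2l}$ is a $2m^{\mathrm{th}}$ root of unity other than $1$. Hence $a\in\pi^mR$.
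\end{proof}

Finally, we record two cases of the formula for the minimum distance of the generalized Reed--Muller codes \cite{DGM}.

\begin{lem}\label{RM}
Let $P:\F_p^n\to\F_p$ be a nonzero function given by a polynomial of degree at most $d$. If $d<p$, then $P$ is nonzero at $(p-d)p^{n-1}$ points or more. If $d\le2(p-1)$, then $P$ is nonzero at $p^{n-2}$ points or more.
\end{lem}

\section{Weil representation generalities}
Let $E:=\F_p^n$, and let $W$ be the space of functions $E\to\Q(\zeta)$. We write $\one_D$ for the characteristic function of a subset $D\subseteq E$, and $\delta:=\one_{\{0\}}$. For a quadratic form $Q$ on $E$, for $s\in\GL(E)$, and for $1\le i\le n$, define operators on $W$ by
$$u_Qf:=\zeta^Qf,\qquad (d_sf)(x):=f(s^{-1}x),$$
$$(w_if)(x):=\frac1\theta\sum_{y\in\F_p}\zeta^{x_iy}f(x_1,\ldots,x_{i-1},y,x_{i+1},\ldots,x_n).$$
Up to sign, these are the images of generators of $G$ in the Schr\"odinger model of its total Weil representation, and the $u_Q$ and $d_s$ come from a Siegel parabolic subgroup; see \cite{Ge} or \cite[\S13]{Gr}. Signs will not matter, so we work with the finite group
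$$\tG:=\langle -1,u_Q,d_s,w_i\rangle,$$
which is generated by $-1$ and the image of $G$. A {\it translate} of $f$ is an element of its $\tG$-orbit. We denote by $U$ the $p$-group of all $u_Q$. The group $\tG$ preserves the forms
$$h(f,f'):=\sum_{x\in E}f(x)\overline{f'(x)},\qquad b(f,f'):=\tau(h(f,f')).$$
We abbreviate $b(f):=b(f,f)=\sum_x\|f(x)\|^2$.

Let $W^+$ and $W^-$ be the spaces of even and of odd functions. We will use the following known facts. See \cite{Ge} and \cite[\S13]{Gr} for (i), and \cite{SZ} for (ii).

\begin{thm}\label{known}
\begin{enumerate}[\rm(i)]
\item The $G$-modules $W^\pm$ are absolutely irreducible, of dimension $(p^n\pm1)/2$, and each has character field $\K$.
\item Both remain absolutely irreducible upon reduction to characteristic $p$.
\end{enumerate}
\end{thm}

By (i), the center of $\Q G$ acts on $W^\pm$ as the field of scalars $\K$. For any $G$-invariant positive definite form, the adjoint of $\alpha\in\K$ is therefore $\bar\alpha$. In particular, $\theta$ multiplies all norms by $p$.

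For $c\in\F_p^\times$, the operator which sends $f$ to $x\mapsto\sigma_{c^2}(f(c^{-1}x))$ is $\K$-linear and commutes with the generators of $\tG$. [For $w_i$, substitute $y\mapsto c^{-1}y$ in the sum.] Hence the $\K$-space
$$V^+:=\{f\in W^+\mid f(cx)=\sigma_{c^2}(f(x))\mbox{ for all }c\in\F_p^\times,\ x\in E\}$$
is $\tG$-stable. When $p\equiv3\pmod4$, so is
$$V^-:=\{f\in W^-\mid f(cx)=\sigma_{c^2}(f(x))\mbox{ for all squares }c\in\F_p^\times,\ x\in E\}.$$
An element of $V^\pm$ is given by an arbitrary value in $\Q(\zeta)$ at one nonzero point of each line through $0$, together with, in the case of $V^+$, an arbitrary value $f(0)\in\K$. So $\dim_\Q V^\pm=p^n\pm1$, and $V^\pm$ is a $\K$-form of $W^\pm$. In these coordinates, $b$ is the orthogonal sum of one copy of the trace form $\Tr(a\bar a')$ on $\Q(\zeta)$ for each line and, for $V^+$, of the form $\tau(a\bar a')$ on $\K$.

For any linear form $\lambda$ on $E$, the definition of $\theta$ gives
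\begin{equation}\label{eq:gauss}
 \theta\,\one_{\ker\lambda}=\theta-\sum_{t\in\F_p}\chi(t)\zeta^{t\lambda^2}.
\end{equation}

\begin{lem}\label{orbit}
Let $\sS\subset V^+$ be the set of functions $\pm\theta^{\,n-\dim D}\zeta^Q\one_D$, where $D$ is a subspace of $E$ and $Q$ is a quadratic form on $D$.
\begin{enumerate}[\rm(i)]
\item The set $\sS$ is the $\tG$-orbit of $\theta^n\delta$. It has $2\prod_{i=1}^n(p^i+1)$ elements, one pair $\pm v$ for each Lagrangian subspace of $\F_p^{2n}$.
\item For $v,v'\in\sS$ we have $h(v,v')=\pm\theta^{n+k}$ with $0\le k\le n$. Every such $k$ occurs, and $k=n$ only if $v'=\pm v$. Moreover $b(v)=p^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $w_1\cdots w_r$, then some $d_s$, then some $\pm u_Q$ to $\theta^n\delta$, we obtain every element of $\sS$. The Siegel parabolic subgroup, which is the stabilizer of a Lagrangian subspace and has index $\prod_i(p^i+1)$, fixes $\delta$ up to sign. So the orbit has at most $2\prod_i(p^i+1)$ elements. On the other hand, the $q$-binomial theorem gives
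$$|\sS|=2\sum_{r=0}^n\binom nr_{\!p}\,p^{r(r+1)/2}=2\prod_{i=1}^n(p^i+1).$$
This proves (i). In (ii) we may then take $v'=\theta^n\delta$, and we find $k=n-\dim D$.
\end{proof}

By a {\it Weil lattice of minus type} we mean a nonzero finitely generated subgroup $\Gamma$ of $(W^-)^{\oplus r}$, for some $r\geq 1$, which is stable under $G$ and $\theta$, together with an arbitrary $G$-invariant positive definite form $(\cdot,\cdot)$. By Theorem \ref{known}(i), this includes every Euclidean $G$-lattice whose complex constituents are Weil representations of degree $(p^n-1)/2$, and which is stable under the integers of their character field.

For a line $\ell\subseteq E$ through $0$, let $e_\ell$ be multiplication by $\one_\ell$. It is the average of the subgroup $\{u_Q\mid Q|_\ell=0\}$ of $U$, and so it acts on $\Gamma\otimes\Q$ as an orthogonal projection. Since odd functions vanish at $0$, these projections are mutually orthogonal and have sum $1$. We put
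$$\Gamma_\ell:=\{f\in\Gamma\mid e_\ell f=f\}.$$
The lattices $\Gamma_\ell$ are permuted transitively by the $d_s$. If $\ell$ is the first coordinate axis, then the operators $u_{tx_1^2}$ and $w_1$ make $\Gamma_\ell$ a Weil lattice of minus type for $\SL_2(p)$.

\begin{lem}\label{proj}
Let $\Gamma$ be a Weil lattice of minus type.
\begin{enumerate}[\rm(i)]
\item For each line $\ell$ we have $\Gamma_\ell=\theta^{n-1}e_\ell\Gamma$.
\item If $\Gamma$ is integral, then it is even.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $\ell$ is given by $x_2=\cdots=x_n=0$. By \eqref{eq:gauss}, multiplication by $\theta\one_{\{x_i=0\}}$ preserves $\Gamma$. Taking the product over $2\le i\le n$ gives $\theta^{n-1}e_\ell\Gamma\subseteq\Gamma_\ell$. Conversely, let $f\in\Gamma_\ell$ and put $f':=w_2\cdots w_nf\in\Gamma$. Then $f'(x)=\theta^{1-n}f(x_1,0,\ldots,0)$, so $f=\theta^{n-1}e_\ell f'$.

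(ii) The map $f\mapsto(f,f)\bmod2$ is a $U$-invariant homomorphism $\Gamma\to\F_2$. It is zero, because $|U|$ is odd and $\sum_{u\in U}u$ kills every odd function.
\end{proof}

\section{Translates of large support}
All of our lower bounds rest on the following theorem. Let $R_\pi$ be the localization of $R$ at $\pi R$. Its residue field is $\F_p$.

\begin{thm}\label{affine}
Let $f\in W$, and suppose that every translate of $f$ takes its values in $R_\pi$. Then the reduction $\bar f:E\to\F_p$ of $f$ modulo $\pi$ is affine-linear.
\end{thm}

\begin{proof}
(i) We first show that $\bar f$ is affine-linear on each affine line. After applying some $d_s$, we may assume that the line is $\{(y,x')\mid y\in\F_p\}$ for some $x'\in\F_p^{n-1}$. Put $\varphi(y):=f(y,x')$. For all $s,t\in\F_p$,
$$\sum_y\zeta^{sy+ty^2}\varphi(y)=\theta\cdot(w_1u_{tx_1^2}f)(s,x')\in\pi^{(p-1)/2}R_\pi.$$
Let $0\le k\le p-3$, and write $k=2i+\epsilon$ with $\epsilon\in\{0,1\}$. Then $i+\epsilon\le(p-3)/2$. Taking an integral linear combination of the above sums, we get
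$$\sum_y(\zeta^{y^2}-1)^i(\zeta^y-1)^\epsilon\varphi(y)\in\pi^{(p-1)/2}R_\pi\subseteq\pi^{i+\epsilon+1}R_\pi.$$
Divide by $\pi^{i+\epsilon}$, and use the congruence $(\zeta^r-1)/\pi\equiv r\pmod\pi$. This yields
\begin{equation}\label{eq:mom}
 \sum_yy^k\bar\varphi(y)=0\qquad(0\le k\le p-3).
\end{equation}
Write $\bar\varphi$ as a polynomial of degree $d\le p-1$. If $d\ge2$, then for $k=p-1-d$ the sum in \eqref{eq:mom} is minus the leading coefficient of $\bar\varphi$, a contradiction.

\smallskip
(ii) Put $\lambda:=\bar f-\bar f(0)$. By (i), we have $\lambda(cx)=c\lambda(x)$ and $2\lambda((x+y)/2)=\lambda(x)+\lambda(y)$ for all $c\in\F_p$ and $x,y\in E$. Hence $\lambda$ is linear.
\end{proof}

\begin{cor}\label{support}
Let $0\ne f\in W^\pm$, and let $j$ be the least $\pi$-adic valuation of a value of a translate of $f$. Let $f'$ be a translate having a value of valuation $j$.
\begin{enumerate}[\rm(i)]
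\item If $f$ is even, then $\pi^{-j}f'$ reduces to a nonzero constant. In particular, $f'$ vanishes nowhere.
\item If $f$ is odd, then $\pi^{-j}f'$ reduces to a nonzero linear form. In particular, $e_\ell f'\ne0$ for at least $p^{n-1}$ lines $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{affine} to $\pi^{-j}f'$. An even affine-linear function is constant, and an odd one is linear. Exactly $p^{n-1}$ lines through $0$ lie outside a given hyperplane through $0$.
\end{proof}

\section{Lattice candidates for $\Sp_{2n}(p)$}
We now introduce the lattices, and check that they have the expected duality properties. We write $\Gamma^\#$ for the dual of a lattice $\Gamma$. If $\Gamma^\#=\theta^{-1}\Gamma$, then $\Gamma$ is $p$-modular, that is, isometric to $\sqrt p\,\Gamma^\#$.

In $V^+$ we consider
$$\Delta:=\sum_{v\in\sS}\Z v\ \subseteq\ M:=\sum_{v\in\sS}\sO v,\qquad\mbox{with the form }(f,f'):=p^{-\lceil n/2\rceil}b(f,f').$$
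Functions in $M$ take their values in $R$, and $f(0)\in A$ for $f\in\Delta$. Lattices spanned by vectors indexed by Lagrangian subspaces go back to \cite{BV}, \cite{ST1}, \cite{ST2}. We will see in Theorem \ref{main-ST} that $\Delta\cong\Delta(p,n)$ in the range of \eqref{eq:ST}.

\begin{prop}\label{dual-plus}
The lattice $\Delta$ is integral, odd, of rank $p^n+1$, and stable under $\tG$ and $\theta$. We have $\Delta^\#=\Delta$ if $n$ is odd, and $\Delta^\#=\theta^{-1}\Delta$ if $n$ is even.
\end{prop}

\begin{proof}
By \eqref{eq:gauss} we have $\theta\one_E\in\Delta$, so $\theta\Delta\subseteq\Delta$ by Lemma \ref{orbit}(i). The elements of $\sS$ with $\dim D\le1$ show that $\Delta[1/p]$ consists of all $f\in V^+$ with values in $R[1/p]$ and with $f(0)\in A[1/p]$. The trace form on $R$ has determinant $p^{p-2}$, and the form $\tau(a\bar a')$ on $A$ has determinant $p$. So $\Delta$ has rank $p^n+1$, and $\Delta[1/p]$ is self-dual.

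Put $\Delta':=\Delta$ if $n$ is odd, and $\Delta':=\theta^{-1}\Delta$ if $n$ is even. Note that
\begin{equation}\label{eq:tau}
 \tau(\theta^i)=0\ \mbox{ for $i$ odd},\qquad\tau(\theta^i)=\pm p^{i/2}\ \mbox{ for $i$ even}.
\end{equation}
By Lemma \ref{orbit}(ii), it follows that $(\Delta,\Delta')\subseteq\Z$, and that each $v\in\sS$ has odd norm $p^{\lfloor n/2\rfloor}$. The case $k=0$ of that lemma shows that $(\theta\Delta,\Delta')=\Z$.

It remains to see that the pairing of $\Delta$ with $\Delta'$ is perfect modulo $p$. Its kernel in $\Delta/p\Delta$ is stable under $G$ and $\theta$. If it were nonzero, it would meet $\theta\Delta/p\Delta$ nontrivially, and hence contain it by Theorem \ref{known}(ii). This contradicts $(\theta\Delta,\Delta')=\Z$.
\end{proof}

\begin{lem}\label{forms}
If $f\in M$ and $0\le k<(p-1)/2$, then $x\mapsto\mu_k(f(x))$ is given by a homogeneous polynomial of degree $2k$, possibly zero. If $p=3$ and $f\in\Delta$, then $x\mapsto\mu_1(f(x))$ is the sum of a constant and a quadratic form.
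\end{lem}

\begin{proof}
Since $\sO=\Z+\theta\sO$, there are integers $n_Q$ with $f(x)\equiv\sum_Qn_Q\zeta^{Q(x)}\pmod{\theta R}$ for all $x$. By Lemma \ref{cyc}(iii), we get $\mu_k(f(x))=\sum_Qn_QQ(x)^k$.

For $p=3$ it is enough to consider $f=\theta^{n-\dim D}\zeta^Q\one_D$. Then $\mu_1\circ f$ is $Q$ if $D=E$, it is $\mu_1(\theta)(1-\lambda^2)$ if $D$ is a hyperplane $\ker\lambda$, and it is $0$ otherwise.
\end{proof}

For the rest of this section, assume that $p\equiv3\pmod4$, and put $m:=(p+1)/4$. We define
$$\Lambda:=\{f\in V^-\mid\mbox{every translate of $f$ has values in }\pi^mR\},$$
with the form $(f,f'):=p^{-\lfloor n/2\rfloor-1}b(f,f')$. This is an $\sO[\tG]$-module. The matrix entries of $\tG$ lie in $R[1/p]$, so $\Lambda[1/p]$ consists of all $f\in V^-$ with values in $R[1/p]$. Thus $\Lambda$ is a Weil lattice of minus type, of rank $p^n-1$.

\begin{prop}\label{dual-minus}
Let $0\ne x\in E$ and $\ell:=\F_px$. Identify $e_\ell V^-$ with $\Q(\zeta)$ by $f\mapsto f(x)$, so that $b$ becomes the trace form.
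\begin{enumerate}[\rm(i)]
\item We have $e_\ell\Lambda=\pi^mR$ and $\Lambda_\ell=\theta^{n-1}\pi^mR$.
\item The lattice $\Lambda$ is even. We have $\Lambda^\#=\Lambda$ if $n$ is even, and $\Lambda^\#=\theta^{-1}\Lambda$ if $n$ is odd.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The group $e_\ell\Lambda$ is an ideal of $R$, because $\Lambda$ is $U$-stable, and it contains a power of $p$. So it equals $\pi^jR$ for some $j\ge m$. Using the $d_s$, we see that $j$ does not depend on $x$. Choose $f\in\Lambda$ with a value of valuation $j$. By Corollary \ref{support}(ii), $\pi^{-j}f$ reduces to a nonzero linear form $\lambda$.

For a square $c\in\F_p^\times$, the relation $f(cy)=\sigma_{c^2}(f(y))$ gives $\lambda(cy)=c^{2j}\lambda(y)$. Hence $2j\equiv1\equiv2m$ modulo the odd number $(p-1)/2$, and so $j\equiv m$ modulo $(p-1)/2$. If $j>m$, we would get $\theta^{-1}\Lambda\subseteq\Lambda$, which is absurd. So $j=m$. The second equality now follows from Lemma \ref{proj}(i).

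\smallskip
(ii) Let $\Lambda^\flat$ be the dual of $\Lambda$ with respect to $b$. It is an $\sO[\tG]$-lattice which agrees with $\Lambda$ away from $p$. By Theorem \ref{known}(ii), $\Lambda^\flat=\theta^k\Lambda$ for some $k\in\Z$. Now $(\Lambda^\flat)_\ell$ is the $b$-dual of $e_\ell\Lambda$, and the different of $R$ is $\pi^{p-2}R$. By (i), this gives
$$\theta^{k+n-1}\pi^mR=\pi^{-m-(p-2)}R=\theta^{-3}\pi^mR.$$
So $k=-n-2$, and $\Lambda^\#=p^{\lfloor n/2\rfloor+1}\theta^{-n-2}\Lambda$ is as stated. Evenness follows from Lemma \ref{proj}(ii).
\end{proof}

\section{Minima of Weil lattices: Degree $(p^n+1)/2$}

\begin{thm}\label{main-plus}
For every odd prime $p$ and every $n\ge1$,
$$\min\Delta=p^{\lfloor n/2\rfloor}.$$
The set of minimal vectors is $\sS$, so the kissing number is $2\prod_{i=1}^n(p^i+1)$. If $p\ge5$, the same statements hold for $M$.
\end{thm}

\begin{proof}
Let $0\ne f\in M$. By Corollary \ref{support}(i), we may replace $f$ by a translate which vanishes nowhere. Its values lie in $R$, so Lemma \ref{cyc}(i) gives
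$$b(f)=\sum_{x\in E}\|f(x)\|^2\ge p^n,$$
that is, $(f,f)\ge p^{\lfloor n/2\rfloor}$. Equality holds on $\sS$.

Suppose that equality holds for $f$. Then each value of $f$ has the form $\pm\zeta^t$. The sign is $\mu_0(f(x))$, which is constant by Lemma \ref{forms}. Changing $f$ to $-f$ if necessary, we get $f=\zeta^\varphi$ with $\varphi=\mu_1\circ f$. If $p\ge5$, then $\varphi$ is a quadratic form by Lemma \ref{forms}. If $p=3$ and $f\in\Delta$, then $\varphi$ is a constant plus a quadratic form, and the constant is $0$ because $f(0)\in A=\Z[\sqrt{-3}]$. In both cases $f\in\sS$.
\end{proof}

The next theorem applies to all odd unimodular lattices in the representation. It identifies $\Delta$ with $\Delta(p,n)$ without appeal to the details of the construction in \cite{ST1}.

\begin{thm}\label{main-ST}
Suppose $p^n\equiv3\pmod4$. Let $\Gamma$ be an odd unimodular lattice on which $G$ acts by isometries, with character the sum of the two Weil characters of degree $(p^n+1)/2$. Then
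$$\min\Gamma\ge p^{(n-1)/2},$$
with equality if and only if $\Gamma\cong\Delta$. In particular, for $n\geq 3$ the lattice $\Delta(p,n)$ of Scharlau and Tiep has minimum $p^{(n-1)/2}$ and kissing number $2\prod_{i=1}^n(p^i+1)$.
\end{thm}

\begin{proof}
(i) Here $n$ is odd and $\K$ is imaginary. We may view $\Gamma$ as a lattice in $V^+$. By Theorem \ref{known}(i), the endomorphism algebra of the $\Q G$-module $V^+$ is $\K$, whose self-adjoint elements are rational. So the form on $\Gamma$ is $c\,(\cdot,\cdot)$ for some rational $c>0$.

Let $\ga\subset\K$ be the $A$-module generated by the values $f(0)$, $f\in\Gamma$. If $N$ is an anisotropic quadratic form in one or two of the coordinates, then $\sum_{t\in\F_p}\zeta^{tN}$ equals $p$ where these coordinates vanish, and $0$ elsewhere. Multiplying $(n+1)/2$ such sums, we see that multiplication by $p^{(n+1)/2}\delta$ lies in $\Z[U]$. So $\theta f(0)\cdot\theta^n\delta\in\Gamma$ for each $f\in\Gamma$. Since $\Delta$ is an $A$-module spanned over $\Z$ by the orbit of $\theta^n\delta$, we obtain
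\begin{equation}\label{eq:lower}
 \theta\ga\Delta\subseteq\Gamma.
\end{equation}

(ii) Next we show that $\ga$ is invertible. Since $A$ is maximal at odd primes, it suffices to show that $\ga_2:=\ga\otimes\Z_2$ is principal. Take $f\in\Gamma$ of odd norm, and put $\alpha:=f(0)$. The norm modulo $2$ is a $U$-invariant homomorphism on $\Gamma\otimes\Z_2$. So the $U$-average of $f$, which is $\alpha\delta$, also has odd norm. By \eqref{eq:lower}, $\ga_2\delta$ lies in $\Gamma\otimes\Z_2$, and so it is an integral $\Z_2$-lattice of rank $2$. It contains the orthogonal vectors $\alpha\delta$ and $\theta\alpha\delta$, both of odd norm. They must therefore form a basis, and $\alpha$ generates $\ga_2$.

\smallskip
(iii) Let $\beta\in\ga^{-1}$, $f\in\Gamma$, and $v=g^{-1}(\theta^n\delta)\in\sS$ with $g\in\tG$. Then
$$h(\beta f,v)=\bar\theta^{\,n}\beta\cdot(gf)(0)\in\theta^nA,$$
so $(\beta f,v)\in\Z$ by \eqref{eq:tau}. Thus $\beta f\in\Delta^\#=\Delta$, and $\Gamma\subseteq\ga\Delta$. The $G$-module $\ga\Delta/\theta\ga\Delta$ is irreducible by Theorem \ref{known}(ii). Also $\Gamma\ne\theta\ga\Delta$, since elements of $\theta\ga\Delta$ have their value at $0$ in $\theta\ga$. Together with \eqref{eq:lower}, this gives $\Gamma=\ga\Delta$. Its determinant is $(c\,\Nm\ga)^{p^n+1}$, so $c=1/\Nm\ga$.

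\smallskip
(iv) Let $0\ne f\in\Gamma$. By Corollary \ref{support}(i), we may assume that $f$ vanishes nowhere. Its values lie in $\ga R$, a fractional ideal of norm $(\Nm\ga)^{(p-1)/2}$. By Lemma \ref{cyc}(i), $\|f(x)\|^2\ge\Nm\ga$ for every $x$, whence $c\,(f,f)\ge p^{(n-1)/2}$. If equality holds, then $f(0)\in\ga$ has norm $\Nm\ga$, and so it generates $\ga$. Multiplication by $f(0)$ is then an isometry from $\Delta$ onto $\Gamma$.

The converse is Theorem \ref{main-plus}. The last assertion follows from the upper bound in \eqref{eq:ST}.
\end{proof}

Let $\Delta_0$ be the even sublattice of $\Delta$. If $p\equiv7\pmod8$ and $n$ is odd, then $\Delta$ is unimodular of rank divisible by $8$. The two lattices other than $\Delta$ which lie strictly between $\Delta_0$ and $\Delta_0^\#$ are then even and unimodular. We call them the {\it even neighbors} of $\Delta$. They are $G$-invariant, as $G$ is perfect.

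\begin{thm}\label{main-second}
Suppose $p\ge7$ and $n\ge2$.
\begin{enumerate}[\rm(a)]
\item In each of $\Delta$ and $M$, the least norm of a nonzero vector outside $\sS$ is $2(p-1)p^{\lfloor n/2\rfloor-1}$. This number is also the minimum of $\Delta_0$.
\item If $p\equiv7\pmod8$ and $n$ is odd, then both even neighbors of $\Delta$ have minimum $2(p-1)p^{(n-3)/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{orbit}(ii) and \eqref{eq:tau},
\begin{equation}\label{eq:angle}
 |b(v,v')|\le p^{n-1}\quad\mbox{for }v,v'\in\sS,\ v'\ne\pm v,
\end{equation}
and equality occurs. So some $v+v'\in\Delta_0$ has $b(v+v')=2(p-1)p^{n-1}$. Choose a nonzero $f\in M\smallsetminus\sS$ with $b(f)$ as small as possible. To prove (a), we assume that
\begin{equation}\label{eq:small}
 b(f)<2(p-1)p^{n-1}
\end{equation}
and derive a contradiction.

By Corollary \ref{support}(i), we may assume that all values of $f$ have the same valuation $j\ge0$. As $f(0)\in\sO$, $j$ is a multiple of $(p-1)/2$. If $j>0$, every value is a nonzero multiple of $\theta$, and $b(f)\ge p^{n+1}$. So $j=0$. Changing the sign of $f$ if necessary, we may assume that $\mu_0\circ f$ is the class of an integer $r$ with $1\le r\le(p-1)/2$. Write $f(x)=\sum_tc_t(x)\zeta^t$ with $\sum_tc_t(x)=r$, and put $S(x):=\sum_tc_t(x)^2$. Then
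\begin{equation}\label{eq:S}
 \|f(x)\|^2=\frac{pS(x)-r^2}{p-1},\qquad S(x)\ge r,\qquad S(x)\equiv r\pmod2.
\end{equation}
If $r\ge3$, then $\|f(x)\|^2\ge3(p-3)/(p-1)\ge2$ for all $x$, contrary to \eqref{eq:small}.

\smallskip
(ii) Suppose $r=2$. By Lemma \ref{forms}, $P(x):=2\mu_2(f(x))-\mu_1(f(x))^2$ is a quartic form. If $S(x)=2$, then $f(x)=\zeta^s+\zeta^t$ with $s\ne t$, and $P(x)=(s-t)^2$ is a nonzero square. The polynomial $1-P^{(p-1)/2}$ has degree at most $2(p-1)$ and is nonzero at $0$. By Lemma \ref{RM} it is nonzero at $p^{n-2}$ points or more, and at these points $S(x)\ge4$. Now \eqref{eq:S} gives
$$(p-1)b(f)\ge p^n(2p-4)+p^{n-2}\cdot2p=2(p-1)^2p^{n-1},$$
contrary to \eqref{eq:small}.

\smallskip
(iii) Suppose $r=1$. By Lemma \ref{forms}, $Q:=\mu_1\circ f$ is a quadratic form. Replacing $f$ by $u_{-Q}f$, we may assume that $\mu_1\circ f=0$. Then $S(x)=1$ forces $f(x)=1$. If the quartic form $\mu_2\circ f$ is nonzero, Lemma \ref{RM} therefore shows that $S(x)\ge3$ at $(p-4)p^{n-1}$ points or more. This gives
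$$b(f)\ge p^n+(p-4)p^{n-1}\cdot\frac{2p}{p-1}\ge2p^n,$$
contrary to \eqref{eq:small}. So $\mu_2\circ f=0$, and the nonzero function $f':=f-\one_E\in M$ has values in $\pi^3R$.

Let $a=\sum_ta_t\zeta^t$, with $\sum_ta_t=0$, be a nonzero value of $f'$. Then $\sum_{t\ne0}|a_t|$ is at least $|a_0|$, and by Lemma \ref{craig}(i) it is also at least $6-|a_0|$. Hence
$$\sum_ta_t^2\ge a_0^2+\max(|a_0|,6-|a_0|)\ge4|a_0|.$$
By Lemma \ref{cyc}(ii), it follows that
$$\|1+a\|^2=1+\frac p{p-1}\Bigl(\sum_ta_t^2+2a_0\Bigr)\ge1+\frac12\|a\|^2.$$
This also holds for $a=0$. Summing over $E$, we get $b(f)\ge p^n+b(f')/2$.

If $f'\notin\sS$, then $b(f')\ge b(f)$ by the choice of $f$, and so $b(f)\ge2p^n$. If $f'\in\sS$, then $f'\ne\pm\one_E$, and \eqref{eq:angle} gives $b(f)\ge2p^n-2p^{n-1}$. Both contradict \eqref{eq:small}, and (a) is proved.

\smallskip
(iv) For (b), fix $v\in\sS$ and put $y:=\frac{1+\theta}2v\in M$. For any $v'\in\sS$, Lemma \ref{orbit}(ii) and \eqref{eq:tau} show that one of $(v,v')$ and $(\theta v,v')$ is zero and the other is an odd integer. So $(y,v')\in\frac12+\Z$. Since $\Delta_0$ consists of the sums of an even number of elements of $\sS$, we get $y\in\Delta_0^\#\smallsetminus\Delta$. Hence $\Delta_0^\#=\Delta+\Z y\subseteq M$. Each even neighbor thus lies between $\Delta_0$ and $M$. It contains no element of $\sS$, as these have odd norm. Now apply (a).
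\end{proof}

\section{Minima of Weil lattices: Degree $(p^n-1)/2$}
In the first theorem of this section, $p$ is any odd prime.

\begin{thm}\label{main-red}
Let $\Gamma$ be a Weil lattice of minus type, and let $\ell\subseteq E$ be a line through $0$.
\begin{enumerate}[\rm(i)]
\item We have $\min\Gamma=\min\Gamma_\ell$, and $\rank\,\Gamma_\ell=\frac{p-1}{p^n-1}\,\rank\,\Gamma$.
\item Suppose $\Gamma$ is unimodular. Let $\Gamma'$ be $\Gamma_\ell$ with its form divided by $p^{\lfloor(n-1)/2\rfloor}$. Then $\Gamma'$ is an even $\SL_2(p)$-lattice, which is unimodular if $n$ is odd and $p$-modular if $n$ is even, and
$$\min\Gamma=p^{\lfloor(n-1)/2\rfloor}\min\Gamma'.$$
\end{enumerate}
\end{thm}

\begin{proof}
(i) The formula for the rank holds because $\Gamma\otimes\Q$ is the direct sum of $(p^n-1)/(p-1)$ copies of $\Gamma_\ell\otimes\Q$. Clearly $\min\Gamma\le\min\Gamma_\ell$.

Let $0\ne f\in\Gamma$, and apply Corollary \ref{support}(ii) to a nonzero coordinate of $f$ in $(W^-)^{\oplus r}$. After replacing $f$ by a translate, we have $e_{\ell'}f\ne0$ for at least $p^{n-1}$ lines $\ell'$. For each of these, $\theta^{n-1}e_{\ell'}f$ is a nonzero vector of $\Gamma_{\ell'}\cong\Gamma_\ell$, by Lemma \ref{proj}(i). Since $\theta$ multiplies norms by $p$, we obtain
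$$(f,f)=\sum_{\ell'}(e_{\ell'}f,e_{\ell'}f)\ge p^{n-1}\cdot p^{1-n}\min\Gamma_\ell=\min\Gamma_\ell.$$

(ii) As $\Gamma$ is unimodular, the dual of $\Gamma_\ell$ is the orthogonal projection $e_\ell\Gamma=\theta^{1-n}\Gamma_\ell$. So the dual of $\Gamma'$ is $\Gamma'$ for odd $n$, and $\theta^{-1}\Gamma'$ for even $n$. By Lemma \ref{proj}(ii), applied to $\SL_2(p)$, the lattice $\Gamma'$ is even. The formula for $\min\Gamma$ is a restatement of (i).
\end{proof}

\begin{thm}\label{main-minus}
Suppose $p\equiv3\pmod4$. Then the even lattice $\Lambda$ of rank $p^n-1$, which is unimodular for even $n$ and $p$-modular for odd $n$, has
$$\min\Lambda=\frac{p+1}2\,p^{\lfloor(n-1)/2\rfloor}.$$
\end{thm}

\begin{proof}
By Proposition \ref{dual-minus}(i) and Lemma \ref{craig}(ii), the least value of $b$ on the nonzero vectors of $\Lambda_\ell$ is $p^{n-1}\cdot p(p+1)/2$. Divide by $p^{\lfloor n/2\rfloor+1}$ and apply Theorem \ref{main-red}(i).
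\end{proof}

When $p\equiv1\pmod4$, the Weil characters of degree $(p^n-1)/2$ have Schur index $2$, and the corresponding lattices of \cite[\S13]{Gr} have rank $2(p^n-1)$. In two cases the lattice $\Gamma'$ can be recognized at once.

\begin{cor}\label{cor-quat}
Let $n$ be odd, and let $\Gamma$ be a unimodular Weil lattice of minus type, of rank $2(p^n-1)$. If $p=5$, then $\min\Gamma=2\cdot5^{(n-1)/2}$. If $p=13$, then $\min\Gamma=4\cdot13^{(n-1)/2}$.
\end{cor}

\begin{proof}
By Theorem \ref{main-red}, $\Gamma'$ is even unimodular of rank $2(p-1)$. For $p=5$ it is $E_8$.

For $p=13$, a transvection of $\SL_2(13)$ acts on $\Gamma'$ with order $13$ and with no nonzero fixed vector. Among the nonempty root systems of Niemeier lattices \cite[Ch.~16]{CS}, only $A_{12}^2$ has such an automorphism. If $\Gamma'$ had this root system, the perfect group $\SL_2(13)$ would preserve both components, and so would map nontrivially to the symmetric group on $13$ letters. This is impossible, as it has no proper subgroup of index less than $14$. Hence $\Gamma'$ has no roots, and it is the Leech lattice.
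\end{proof}

\begin{rmk}
For $(p,n)=(3,3)$, Theorem \ref{main-plus} recovers the minimum $3$ of the lattice of rank $28$ in \cite{BV}, with $2240$ minimal vectors. For $(p,n)=(3,5)$ and $(7,3)$, it gives the minima $9$ and $7$, in ranks $244$ and $344$. For $p=3$ and $n=2,4,6$, Theorem \ref{main-minus} gives even unimodular lattices of ranks $8$, $80$, $728$ and minima $2$, $6$, $18$.

For a general Weil lattice of minus type, Theorem \ref{main-red} reduces the problem to a lattice for $\SL_2(p)$, but we do not have a closed formula for the minimum of the latter. We also prove nothing about the lattices of unitary groups considered in \cite{DT}.
\end{rmk}

\end{document}
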